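\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\affdim}{affdim}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\interior}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}[1]{\lvert #1\rvert_{\mathcal L}}
\newcommand{\Haus}{\mathcal{H}^{n-k}}
\newcommand{\Omegabar}{\bar\Omega}
\newcommand{\xbar}{\bar x}
\newcommand{\pbar}{\bar p}
\newcommand{\Dbar}{\bar D}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qbar}{\bar{\mathcal{Q}}}

\title{On the degeneracy of optimal transportation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

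\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kim and Kitagawa that, under the
Ma--Trudinger--Wang condition and a one-sided volume bound, a subdifferential
of the optimal transport potential which reaches the interior of the target
has dimension less than $n/2$. Strong $c$-convexity of the source domain is
not needed.
\end{abstract}

\section{Introduction}\label{section: introduction}

This paper concerns the number of directions in which an optimal transport map
can tear apart a single point. Given probability measures $\mu$ and $\nu$ on
$n$-dimensional domains $\Omega$ and $\Omegabar$, and a cost function $c$, an
optimal map $T$ minimizes
\[
\int_\Omega c(x,T(x))\,d\mu(x)
\]
subject to $T_\#\mu=\nu$. Under standard assumptions, $T$ is determined by the
gradient of a potential $u$, the \emph{Brenier solution}. The known continuity
theorems for $T$ rest on the curvature condition~\eqref{MTW} of Ma, Trudinger
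and Wang, a convexity assumption on the target, and bounds on the densities:
see \cite{MTW05,TW09,Loe09,Liu09,FKM13}. With only a one-sided bound $T$ may be
discontinuous, and the affine dimension of the subdifferential $\partial u(x)$
measures the size of the discontinuity at $x$.

For the cost $c(x,\xbar)=-x\cdot\xbar$, Caffarelli~\cite{Caf93} showed that
this dimension is less than $n/2$ when $\partial u(x)$ meets the interior of
the target, and that the bound is sharp. Kim and
Kitagawa~\cite[Theorem 1.1]{KK14} extended the bound to costs
satisfying~\eqref{MTW}. Our purpose is to give a simpler proof of their
theorem. The terminology is recalled in Section~\ref{section: setup}.

\begin{thm}\label{thm: main}
Let $\Omega$ and $\Omegabar$ be bounded open subsets of $n$-dimensional
Riemannian manifolds, let $c$ satisfy \eqref{A0}--\eqref{A2} and~\eqref{MTW},
and let $\Omega$ and $\Omegabar$ be $c$-convex with respect to each other. Let
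$\mu$ and $\nu$ be probability measures on $\Omega$ and $\Omegabar$, with $\mu$
absolutely continuous, and let $u$ be a Brenier solution from $\mu$ to $\nu$.
Suppose there is $\Lambda>0$ such that
\begin{equation}\label{eqn: upper bound}
\Leb{\partial_cu(E)\cap\spt\nu}\le\Lambda\Leb{E}
\end{equation}
for all measurable $E\subset\Omega$. (If $\spt\mu$ meets $\partial\Omega$, then
\eqref{A1}, \eqref{A2} and~\eqref{eqn: upper bound} are understood to hold on
$\Omega\cup\spt\mu$.) Then
\[
\affdim\partial u(x_0)<\frac n2
\]
for every $x_0\in\Omega$ with
$\partial_cu(x_0)\cap(\spt\nu)^{\interior}\neq\emptyset$.
\end{thm}

In~\cite{KK14} the domain $\Omega$ is also required to be strongly $c$-convex
with respect to $\spt\nu$; we do not need this. The sentence in parentheses
spells out a convention left implicit there. It is vacuous when
$\spt\mu\subset\Omega$. Otherwise it is contained in the hypotheses of
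\cite[Theorem 5.1(b)]{FKM13}, which are imposed on the closure of the domain,
and on which the proof in~\cite{KK14} relies. The statement is false with no
such convention, even for the Euclidean cost on a ball: see
Appendix~\ref{section: example}.

The proof in~\cite{KK14} first moves $x_0$ to a point where a contact set has
an exterior sphere. It then builds two families of conical regions, one of them
around a curved submanifold, and compares $u$ with barriers on three boundary
pieces. For the Euclidean cost, Mooney~\cite[Lemma 2.3]{Moo15} found a short
proof by tilting a supporting plane and estimating the volume of a section.
That estimate uses John's lemma, affine invariance and the comparison
principle. In dimension two there are also arguments for general costs, by
Figalli and Loeper~\cite{FL09} and Rankin~\cite{Ran20}.

Our proof keeps $x_0$ fixed and uses no barriers, sections or Alexandrov
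estimates. Let $k=\affdim\partial u(x_0)$. Take a tube of radius $d$ around a
$k$-dimensional disc in $\partial u(x_0)$, and remove the disc itself. The
preimage of this set has width $O(d)$ in $k$ directions. Because the disc was
removed, the projection of the preimage onto the other $n-k$ directions shrinks
to a null set as $d\to0$. Thus \eqref{eqn: upper bound} gives
$d^{n-k}=o(d^k)$, which is the theorem. The two tools are Loeper's maximum
principle, which is the geometric form of~\eqref{MTW}, and the Lebesgue density
theorem.

Thin neighborhoods of a flat piece, in which the tangential slopes of a convex
function are small, are a classical device in this subject: see \cite{Caf93},
and \cite{JMM19,Ran20,WL26} for related arguments. The cotangent coordinates we
use come from \cite{FKM13,Liu09} and also appear in~\cite{KK14}. What we add is
the midpoint argument of Lemma~\ref{lem: midpoint}, which gives the width bound
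for general costs, and the null set argument, which makes the inequality
strict.

Section~\ref{section: setup} collects definitions and standard facts.
Section~\ref{section: euclidean} illustrates the method for the Euclidean cost
and is not used afterwards. Section~\ref{section: general c} fixes coordinates
and proves the width bound, and Section~\ref{section: main proof} completes the
proof of Theorem~\ref{thm: main}. The example mentioned above is in the
Appendix.

\section{$c$-convex geometry}\label{section: setup}

We follow the notation of~\cite{KK14}. The closure and interior of a set $E$
are $E^{\cl}$ and $E^{\interior}$, and its volume is $\Leb{E}$. Bounded means
relatively compact, and supports are closed in the ambient manifold. The
differentials in the first and second variable are $D$ and $\Dbar$. The
conditions on the cost are the following, for all $x\in\Omega$ and
$\xbar\in\Omegabar$.

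\medskip
\noindent\underline{\textbf{Regularity of cost}}:
\begin{equation}\label{A0}\tag{A0}
c\in C^4(\Omega^{\cl}\times\Omegabar^{\cl}).
\end{equation}
\noindent\underline{\textbf{Twist}}:
\begin{equation}\label{A1}\tag{A1}
-Dc(x,\cdot)\ \text{ and }\ -\Dbar c(\cdot,\xbar)\ \text{ are injective}.
\end{equation}
\noindent\underline{\textbf{Nondegeneracy}}:
\begin{equation}\label{A2}\tag{A2}
D\Dbar c(x,\xbar)\ \text{ is invertible}.
\end{equation}
\noindent\underline{\textbf{MTW}}: for every vector $V$ and covector $\eta$ at
$x$ with $\eta(V)=0$,
\begin{equation}\label{MTW}\tag{MTW}
-(c_{ij,\bar p\bar q}-c_{ij,\bar r}c^{\bar r,s}c_{s,\bar p\bar q})
c^{\bar p,k}c^{\bar q,l}\,V^iV^j\eta_k\eta_l\ge0 .
\end{equation}
Barred indices refer to derivatives in $\xbar$, and $(c^{\bar r,s})$ is the
inverse of $(c_{s,\bar r})$.

\begin{defin}
The domains are \emph{$c$-convex with respect to each other} if the sets
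$[\Omegabar]_x:=-Dc(x,\Omegabar)$ and
$[\Omega]_{\xbar}:=-\Dbar c(\Omega,\xbar)$ are convex for all $x\in\Omega$ and
$\xbar\in\Omegabar$. The inverse of the diffeomorphism $-Dc(x,\cdot)$ is
written $\exp^c_x:[\Omegabar]_x\to\Omegabar$.
\end{defin}

\begin{defin}
The \emph{$c$-subdifferential} $\partial_cu(x)$ of $u:\Omega\to\R$ is the set
of $\xbar\in\Omegabar$ such that $u+c(\cdot,\xbar)$ attains its minimum at $x$,
and $\partial_cu(E):=\bigcup_{x\in E}\partial_cu(x)$. The function $u$ is
\emph{$c$-convex} if $\partial_cu(x)\neq\emptyset$ for all $x\in\Omega$. It is
a \emph{Brenier solution} from $\mu$ to $\nu$ if, in addition, the almost
everywhere defined map $T(x):=\exp^c_x(Du(x))$ satisfies $T_\#\mu=\nu$.
\end{defin}

A $c$-convex function is a supremum of functions $-c(\cdot,\xbar)+\lambda$.
Hence it extends continuously to $\Omega^{\cl}$, and $\partial_cu(x)$ makes
sense for $x\in\Omega^{\cl}$. It is also locally semiconvex in $\Omega$, so its
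ordinary subdifferential $\partial u(x)\subset T^*_x\Omega$ is the convex hull
of the limits of $Du(x_j)$ along points of differentiability $x_j\to x$
(see \cite[Theorem 25.6]{Roc70}). At a point of differentiability,
$\partial_cu(x)=\{\exp^c_x(Du(x))\}$.

\begin{rmk}
If $u$ is a Brenier solution, every point of $\spt\nu$ is a limit of points
$T(x_j)\in\partial_cu(x_j)$ with $x_j\in\spt\mu$. Since $\spt\mu$ is compact,
it follows that
\begin{equation}\label{eqn: onto}
\Omegabar\cap\spt\nu\subset\partial_cu(\spt\mu).
\end{equation}
\end{rmk}

Given a $c$-convex function $u$ and a point $x_0\in\Omega$, put
\begin{equation}\label{eqn: m}
m(x,\pbar):=-c(x,\exp^c_{x_0}(\pbar))+c(x_0,\exp^c_{x_0}(\pbar))+u(x_0),
\qquad \pbar\in[\Omegabar]_{x_0}.
\end{equation}
At $x_0$, the function $m(\cdot,\pbar)$ has value $u(x_0)$ and differential
$\pbar$. Condition~\eqref{MTW} enters only through the next result, which is
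\cite[Theorem 3.2]{Loe09}; see \cite[Theorem 4.10]{KM10} for manifolds.

\begin{lem}[Loeper's maximum principle]\label{lem: Loeper}
Let $c$, $\Omega$ and $\Omegabar$ be as in Theorem~\ref{thm: main}. For every
$x\in\Omega$, and so by continuity for every $x\in\Omega^{\cl}$, the function
$m(x,\cdot)$ is quasiconvex on $[\Omegabar]_{x_0}$. That is, its maximum on any
line segment is attained at an endpoint.
\end{lem}

The following consequence is also due to Loeper~\cite[Theorem 3.1]{Loe09}. We
recall the proof for completeness.

\begin{cor}\label{cor: local to global}
Under the same assumptions, a point $\pbar\in[\Omegabar]_{x_0}$ belongs to
$\partial u(x_0)$ if and only if $m(\cdot,\pbar)\le u$ on $\Omega^{\cl}$, that
is, if and only if $\exp^c_{x_0}(\pbar)\in\partial_cu(x_0)$.
\end{cor}

\begin{proof}
If $m(\cdot,\pbar)\le u$, then clearly $\pbar\in\partial u(x_0)$. Conversely,
let $A$ be the set of limits of sequences $\pbar_j\in[\Omegabar]_{x_0}$ with
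$m(\cdot,\pbar_j)\le u+o(1)$. It is convex by Lemma~\ref{lem: Loeper}. It
contains every limit of gradients $Du(x_j)$ with $x_j\to x_0$, as one sees by
taking $\pbar_j=-Dc(x_0,\xbar_j)$ with $\xbar_j\in\partial_cu(x_j)$. Hence
$\partial u(x_0)\subset A$. Finally, $m(\cdot,\pbar)\le u$ for
$\pbar\in A\cap[\Omegabar]_{x_0}$ by continuity.
\end{proof}

\begin{rmk}[Notation]
For a given $k$ we split $\R^n=\R^k\oplus\R^{n-k}$ and write $p=p'+p''$
accordingly. The closed ball of radius $r$ about $0$ is $B_r$, and
$B^k_r:=B_r\cap\R^k$. Lebesgue measure on $\R^{n-k}$ is $\Haus$. Once $r$ is
fixed, the tube with its core removed is
\[
\Qbar_d:=\{\pbar\in\R^n\mid |\pbar'|\le r,\ 0<|\pbar''|\le d\},
\qquad 0<d\le r.
\]
The letter $C$ denotes constants that may depend on the data, on $x_0$, on the
coordinates and on $r$, but not on $d$ or on variable points.
\end{rmk}

\section{Euclidean case}\label{section: euclidean}

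For $c(x,\xbar)=-x\cdot\xbar$ the argument takes the following form.

\begin{thm}[Caffarelli \cite{Caf93}]
Let $\mu$ and $\nu$ be compactly supported probability measures on $\R^n$, with
$\mu$ absolutely continuous. Let $u:\R^n\to\R$ be convex, with
$(Du)_\#\mu=\nu$ and $\Leb{\partial u(E)\cap\spt\nu}\le\Lambda\Leb{E}$ for all
measurable $E$. If $\partial u(x_0)$ meets $(\spt\nu)^{\interior}$, then
$k:=\affdim\partial u(x_0)<n/2$.
\end{thm}

\begin{proof}
After a rigid motion and the subtraction of an affine function, we have
$x_0=0$, $u(0)=0$, $B^k_{2r}\subset\partial u(0)$ and $B_{2r}\subset\spt\nu$
for some $r>0$. The choice $E=\{0\}$ shows that $k<n$. Let $\Q_d$ be the
closure of the set of $x\in\spt\mu$ for which there is some
$\xbar\in\partial u(x)\cap\Qbar_d$. For such a pair,
\[
2r|x'|\le u(x)\le x\cdot\xbar\le r|x'|+Cd .
\]
Thus $|x'|\le Cd$ on $\Q_d$, and $Z:=\bigcap_d\Q_d$ lies in the convex set
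$S_0:=\{u=0\}\subset\R^{n-k}$. For the same pair and any $w\in S_0$,
\[
w\cdot\xbar''=w\cdot\xbar-u(w)\le x\cdot\xbar-u(x)\le x\cdot\xbar''.
\]
Dividing by $|\xbar''|$ and letting $d\to0$ along a subsequence, we see that
each point of $Z$ maximizes over $S_0$ a nonzero linear function on $\R^{n-k}$.
So $Z$ lies in the boundary of $S_0$ in $\R^{n-k}$, and $\Haus(Z)=0$. The
projections of the compact sets $\Q_d$ to $\R^{n-k}$ decrease to $Z$, whence
$\Leb{\Q_d}=o(d^k)$. As in~\eqref{eqn: onto},
$\Qbar_d\subset\partial u(\Q_d)\cap\spt\nu$. Therefore $d^{n-k}=o(d^k)$, and
$k<n/2$.
\end{proof}

\section{General costs with MTW condition: coordinates and the width bound}
\label{section: general c}

Assume the hypotheses of Theorem~\ref{thm: main}, fix $x_0$ as in its
statement, and let $k:=\affdim\partial u(x_0)$. Define $m$ by~\eqref{eqn: m}.

The open set $-Dc(x_0,\Omegabar\cap(\spt\nu)^{\interior})$ meets the convex set
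$\partial u(x_0)$, so it meets its relative interior. Choose affine coordinates
$\pbar$ on $T^*_{x_0}\Omega$, centered at such a common point, in which the
affine hull of $\partial u(x_0)$ is $\R^k$. For all small $r>0$,
\begin{equation}\label{eqn: r}
B^k_{3r}\subset\partial u(x_0)\subset\R^k,\qquad
B_{3r}\subset-Dc(x_0,\Omegabar\cap\spt\nu).
\end{equation}

On the source side put $p:=\Dbar m(x,0)$. This is an invertible affine function
of $-\Dbar c(x,\xbar_0)$, where $\xbar_0\in\Omegabar$ is the point with
coordinate $\pbar=0$. By \eqref{A1} and~\eqref{A2}, $p$ is therefore a $C^3$
coordinate system on a neighborhood of the compact set $\spt\mu$. Let
$X\subset\R^n$ be the image of $\spt\mu$. From now on we write $u$, $m$ and
$\partial_cu$ in the coordinates $p$ and $\pbar$. Then $m$ is $C^3$ near
$X\times B_{3r}$ and $\Dbar m(p,0)=p$. In particular $D\Dbar m(p,0)=\Id$, and we
fix $r$ so small that also
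\begin{equation}\label{eqn: near identity}
\|D\Dbar m-\Id\|\le\tfrac12\quad\text{on }X\times B_{3r}.
\end{equation}

We record three inequalities for $p,w\in X$ and $\pbar\in B_{3r}$:
\begin{align}
m(p,z)&\le u(p)
 &&\text{if } z\in B^k_{3r},\label{eqn: below}\\
m(w,\pbar)-u(w)&\le m(p,\pbar)-u(p)
 &&\text{if }\pbar\in\partial_cu(p),\label{eqn: max}\\
u(p)&<m(p,\pbar)
 &&\text{if }\pbar\in\partial_cu(p)\text{ and }\pbar''\neq0.\label{eqn: above}
\end{align}
The first follows from \eqref{eqn: r} and Corollary~\ref{cor: local to global}.
The second holds because $\pbar\in\partial_cu(p)$ means that
$m(\cdot,\pbar)-u$ attains its maximum over $\Omega^{\cl}$ at $p$. If
$\pbar''\ne0$, then $\pbar\notin\partial u(x_0)$, so this maximum is positive
by the same corollary. This gives the third.

\begin{lem}\label{lem: midpoint}
If $p\in X$ and $\pbar\in\partial_cu(p)\cap\Qbar_d$, then
\begin{equation}\label{eqn: width}
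|p'|\le Cd\qquad\text{and}\qquad
0\le u(p)-m(p,z)\le Cd\quad\text{for all }z\in B^k_r .
\end{equation}
\end{lem}

\begin{proof}
Let $z\in B^k_r$. The point $\pbar$ is the midpoint of
$2\pbar'-z\in B^k_{3r}$ and $z+2\pbar''\in B_{3r}$. The quasiconvex function
$m(p,\cdot)$ exceeds $u(p)$ at the midpoint by~\eqref{eqn: above}, but not at
the first endpoint by~\eqref{eqn: below}. Hence it does so at the second:
\begin{equation}\label{eqn: sandwich}
m(p,z)\le u(p)<m(p,z+2\pbar'')\le m(p,z)+Cd .
\end{equation}
This proves the second assertion.

The case $z=0$ of~\eqref{eqn: sandwich} gives $m(p,2\pbar'')>u(p)$, and so
$m(p,2\pbar'')>m(p,z)$ for every $z\in B^k_r$. By quasiconvexity, the maximum
of $m(p,\cdot)$ on the segment from $2\pbar''$ to $z$ is attained at
$2\pbar''$. Therefore
\[
\Dbar m(p,2\pbar'')\cdot(z-2\pbar'')\le0 .
\]
Since $|\pbar''|\le d$ and $|\Dbar m(p,2\pbar'')-p|\le Cd$, we get
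$p\cdot z\le Cd$ for all $z\in B^k_r$. That is, $r|p'|\le Cd$.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{section: main proof}

We keep the notation of Section~\ref{section: general c}.

\subsubsection*{Step 0}
By \eqref{eqn: r}, and \eqref{eqn: upper bound} with $E=\{x_0\}$, we have
$k<n$. There is nothing to prove if $k=0$, so let $1\le k\le n-1$.

\subsubsection*{Step 1}
For $0<d\le r$ define
\[
\Q_d:=\{p\in X\mid\partial_cu(p)\cap\Qbar_d\neq\emptyset\}^{\cl},
\qquad Z:=\bigcap_{0<d\le r}\Q_d .
\]
The sets $\Q_d$ are compact and decrease as $d\downarrow0$. By continuity,
\eqref{eqn: width} holds for every $p\in\Q_d$. Consequently
\begin{equation}\label{eqn: Z}
Z\subset\R^{n-k},\qquad\text{and}\qquad
u(w)=m(w,z)\quad\text{for all }w\in Z,\ z\in B^k_r .
\end{equation}

\subsubsection*{Step 2}
We claim that $\Haus(Z)=0$. Fix $p\in Z$, and choose $p_j\in X$ and
$\pbar_j\in\partial_cu(p_j)\cap\Qbar_{r/j}$ with $p_j\to p$. Along a
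subsequence, $\pbar_j'$ converges to some $z\in B^k_r$, and
$\pbar_j''/|\pbar_j''|$ converges to a unit vector $\theta\in\R^{n-k}$. For any
$w\in Z$, we apply \eqref{eqn: Z}, \eqref{eqn: max} and~\eqref{eqn: below} in
turn:
\begin{align*}
m(w,\pbar_j)-m(w,\pbar_j')&=m(w,\pbar_j)-u(w)\\
&\le m(p_j,\pbar_j)-u(p_j)\\
&\le m(p_j,\pbar_j)-m(p_j,\pbar_j').
\end{align*}
Dividing by $|\pbar_j''|$ and letting $j\to\infty$ gives
\[
g(w)\le g(p)\quad\text{for all }w\in Z,\qquad
\text{where } g:=\theta\cdot\Dbar m(\cdot,z).
\]
The function $g$ is $C^1$ near $p$, and $Dg(p)\cdot\theta\ge\frac12$
by~\eqref{eqn: near identity}. Thus, near $p$, the set $Z$ lies on one side of
a $C^1$ hypersurface of $\R^{n-k}$ through $p$, and its upper density at $p$ in
$\R^{n-k}$ is at most $\frac12$. Since $p\in Z$ was arbitrary, the claim
follows from the Lebesgue density theorem.

\subsubsection*{Step 3}
Let $\Q_d''$ be the projection of $\Q_d$ to $\R^{n-k}$. By compactness these
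sets decrease to $Z$, so $\Haus(\Q_d'')\to0$ as $d\to0$. By \eqref{eqn: onto}
and~\eqref{eqn: r}, every point of $\Qbar_d$ represents a point of
$\partial_cu(\Q_d)\cap\spt\nu$. On the compact sets $X$ and $B_{3r}$, our
coordinates change volumes by bounded factors. Hence \eqref{eqn: upper bound}
and the bound $|p'|\le Cd$ on $\Q_d$ yield
\[
d^{n-k}\le C\Leb{\Qbar_d}\le C\Leb{\Q_d}\le Cd^k\,\Haus(\Q_d'')=o(d^k)
\qquad\text{as }d\to0 .
\]
This forces $n-k>k$, and the theorem is proved. \qed

\appendix
\section{An example with source support reaching the boundary}
\label{section: example}

We show that when $\spt\mu$ meets $\partial\Omega$, it is not enough to
impose~\eqref{eqn: upper bound} on subsets of the open set $\Omega$, even if
$\Omega$ is strongly convex. The example serves only to explain the convention
in Theorem~\ref{thm: main}.

\begin{lem}
Let $n=4$, $c(x,\xbar)=-x\cdot\xbar$, $\Omega=B_1^{\interior}$ and
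$\Omegabar=B_3^{\interior}$, and let $\mu$ be the uniform probability measure
on $\Omega$. There is a Brenier solution $u$ from $\mu$ to a measure $\nu$ with
$\spt\nu=B_2$, such that $\Leb{\partial_cu(\Omega)}=0$ and $\partial u(0)$
contains the triangle with vertices $0,e_1,e_2$.
\end{lem}

\begin{proof}
Let $U_1,U_2,\dots$ be nonempty open sets forming a basis for the topology of
$B_2^{\interior}$. Start with $F_0:=\{0,e_1,e_2\}$ and
$L_0:=\{y\mapsto\pm e_4\cdot y\}$. We construct increasing finite sets $F_j$ of
points, and $L_j$ of affine functions with gradients of length one, such that
$v_j:=\max_{\ell\in L_j}\ell$ has the following properties.
\begin{enumerate}[(a)]
\item Each $\ell\in L_j$ agrees with $v_j$ at no more than three points of
$F_j$.
\item For $j\ge1$, we have $v_j=v_{j-1}$ on $F_{j-1}$ and
$F_j=F_{j-1}\cup\{y_j\}$, where $y_j\in U_j$ and $\partial v_j(y_j)$ has
nonempty interior.
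\end{enumerate}

Suppose stage $j-1$ is complete. By (a), for each $\ell\in L_{j-1}$ there is a
hyperplane $H_\ell$, parallel to the vector $D\ell$, which contains
$F_{j-1}\cap\{\ell=v_{j-1}\}$. Pick $y_j\in U_j$ outside these hyperplanes, and
then $\ell\in L_{j-1}$ with $\ell(y_j)=v_{j-1}(y_j)$. Let $\xi$ be the unit
normal to $H_\ell$ pointing towards $y_j$, and put
$a:=(\cos t)D\ell+(\sin t)\xi$. For small $t>0$ and all $y\in F_{j-1}$,
\[
\ell(y_j)+a\cdot(y-y_j)=\ell(y)+t\,\xi\cdot(y-y_j)+O(t^2)<v_{j-1}(y),
\]
because $\xi\cdot(y-y_j)<0$ if $y\in H_\ell$, while $\ell(y)<v_{j-1}(y)$
otherwise. These strict inequalities persist for the five functions
\[
y\mapsto\ell(y_j)+\varepsilon+a_i\cdot(y-y_j),\qquad i=1,\dots,5,
\]
if $\varepsilon>0$ is small and the $a_i$ are affinely independent unit vectors
close to $a$. Add these functions to $L_{j-1}$ to form $L_j$. Then (b) holds.
So does (a), since the old functions are less than $v_j$ at $y_j$ and the new
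ones are less than $v_j$ on $F_{j-1}$.

The $v_j$ increase to a convex, $1$-Lipschitz function $v\ge0$, which vanishes
on $F_0$ and hence on the triangle. Each
$\partial v(y_j)\supset\partial v_j(y_j)$ has nonempty interior. Each
$\partial v(y)$ contains a unit vector, because each $\partial v_j(y)$ does.
Define
\[
u(x):=\max_{y\in B_2}\,(x\cdot y-v(y)),\qquad \nu:=(Du)_\#\mu .
\]
Then $\partial_cu(x)=\partial u(x)\subset B_2$ for $x\in\Omega$. For $|y|<2$,
we have $y\in\partial u(x)$ if and only if $x\in\partial v(y)$. In particular
$\partial u(0)$ contains the triangle. Also $Du=y_j$ on the interior of
$\partial v(y_j)$, which lies in $\Omega$. So $\nu$ has an atom at each $y_j$,
and $\spt\nu=B_2$. Finally, if $y\in\partial u(x)$ with $|x|<1$ and $|y|<2$,
then $\partial v(y)$ contains both $x$ and a unit vector, so $v$ is not
differentiable at $y$. Hence $\Leb{\partial_cu(\Omega)}=0$.
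\end{proof}

\end{document}
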